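# A central ribbon complex for every semisimple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every semisimple Lie algebra we construct a complex over the categorified quantum group whose Euler characteristic is the ribbon element, and we prove that it lies in the Drinfeld center of the homotopy category. For $\mathfrak{sl}_2$ this settles the naturality conjecture of Beliakova and Habiro. We also prove the braid relations for Rickard complexes in all finite types.

## 1. Introduction

Khovanov and Lauda [KL3] and Rouquier [Rou] attached to a semisimple Lie algebra $\mathfrak g$ a graded 2-category $\dot{\mathcal U}$ that categorifies the integral idempotented quantum group. Its objects are the weights $\mu$, its 1-morphisms are generated by $E_i1_\mu\langle t\rangle$ and $F_i1_\mu\langle t\rangle$, and its 2-morphisms are planar diagrams. Unless stated otherwise, we work over an arbitrary field $\Bbbk$. We write $\mathrm{Com}^b$, $\mathrm{Com}^-$ and $\mathrm{Com}^+$ for the homotopy 2-categories of bounded, bounded above and bounded below complexes over $\dot{\mathcal U}$.

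The ribbon element is the central element that acts on the simple module $V(\lambda)$ by $q^{-(\lambda,\lambda+2\rho)}$. For $\mathfrak{sl}_2$, Beliakova and Habiro lifted it to a bicomplex $r$. Their main theorem [BH, Theorem 1] says that $r$ is invertible, has certain symmetries, and satisfies $Xr\simeq rX$ for every 1-morphism $X$. Categorical centrality requires more: these equivalences must commute with all 2-morphisms. This is the Naturality part of [BH, Conjecture 2]. We prove it, and we do so for every $\mathfrak g$.

The complex is defined as follows. Put $\mu_i=\alpha_i^\vee(\mu)$ and $(\alpha_i,\alpha_i)=2d_i$. The Rickard complex $\Theta_i1_\mu$ has the term
$$E_i^{(p)}F_i^{(\mu_i+p)}1_\mu\langle pd_i\rangle\quad\text{in degree }-p,\qquad p\ge\max(0,-\mu_i).$$
Given a reduced word for an element $w$ of the Weyl group, let $\Theta_w$ be the corresponding product. With $w_0$ the longest element, we set
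$$Z1_\mu=\Theta_{w_0}\Theta_{w_0}1_\mu\langle(\mu,\mu)\rangle,\qquad r=Z^\vee ,$$
where $\vee$ denotes the dual complex. The fractional part of $(\mu,\mu)$ is constant on cosets of the root lattice and is treated as a formal shift.

We use two kinds of quotient. For a finite set of weights $\pi$, the 2-category $\dot{\mathcal U}_\pi$ is obtained by killing $1_\nu$ for $\nu\notin\pi$. For dominant $\lambda$, the category $\mathcal L(\lambda)$ is obtained from $\dot{\mathcal U}1_\lambda$ by killing all $XE_i1_\lambda$. We will see that
$$Z1_\lambda\simeq 1_\lambda\langle(\lambda,\lambda+2\rho)\rangle[2\rho^\vee(\lambda)]\quad\text{in }\mathcal L(\lambda).\tag{1.1}$$

Our main result is the following.

**Theorem 1.** *Let $\mathfrak g$ be any semisimple Lie algebra.*

(Centrality) *For all $X\in\mathrm{Com}^-$ there are homotopy equivalences $\kappa_X:XZ\to ZX$ such that, up to homotopy,*
$$\kappa_Y\circ(fZ)=(Zf)\circ\kappa_X,\qquad \kappa_{XX'}=(\kappa_XX')\circ(X\kappa_{X'})$$
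*for all chain maps $f:X\to Y$ and all composable $X,X'$. Thus $Z$ lies in the Drinfeld center of $\mathrm{Com}^-$, and $r$ lies in that of $\mathrm{Com}^+$. On 1-morphisms of $\dot{\mathcal U}$, the family $\kappa$ is unique up to conjugation by scalar automorphisms of the $Z1_\mu$.*

(Invertibility) *In every $\dot{\mathcal U}_\pi$, the complexes $Z$ and $r$ are bounded and mutually inverse up to homotopy.*

(Symmetry) *Up to homotopy, $Z$ is independent of the reduced word. The symmetries of [KL3] satisfy $\sigma(Z)\simeq\omega(Z)\simeq Z$ and $\psi(Z)\simeq r$.*

(Uniqueness) *Let $Z'1_\mu:\mu\to\mu$ be bounded above complexes that are bounded in every $\dot{\mathcal U}_\pi$. If $Z'$ satisfies (1.1) and $F_iZ'\simeq Z'F_i$ for all $i$, then $Z'\simeq Z$.*

By (1.1) and centrality, the Euler characteristic of $r$ is the ribbon element times the sign $(-1)^{2\rho^\vee(\mu)}$. This sign is constant on cosets of the root lattice.

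In rank one we obtain the conjectures of [BH]. We always replace their bicomplexes by total complexes, and make no claim about the finer notion of homotopy of bicomplexes.

**Theorem 2.** *Let $\mathfrak g=\mathfrak{sl}_2$, and let $r_{BH}^{\pm1}$ be the complexes of [BH].*

(Naturality) *Over $\mathbb Z$, after a change of signs, the equivalences of [BH, Theorem 1] for $E$ and $F$ extend to Drinfeld central structures on $r_{BH}\in\mathrm{Com}^+$ and $r_{BH}^{-1}\in\mathrm{Com}^-$.*

(Full twist) *Over any field, $r_{BH}^{-1}\simeq Z$.*

(Decomposability) *Over any field and for $n\ge0$, the complex $r_{BH}1_n$ is indecomposable, and $\omega(r_{BH}1_{-n})$ is the direct sum of $r_{BH}1_n$ and a contractible complex. The contractible summand is zero for $n=0$.*

Applying $\omega$ gives decomposability for $n\le0$.

Let us compare these statements with earlier work. Chuang and Rouquier [CR] introduced the Rickard complexes. For $\mathfrak{sl}_2$, Vera [Ver2] proved that $\Theta$ is invertible over $\dot{\mathcal U}$ and exchanges $E$ and $F$ up to homotopy and shift. Hogancamp, Rose and Wedrich [HRW] proved the Full twist statement, conjectured by Cautis [BH, Conjecture 3], in integrable quotients. That part of Theorem 2 is only a small extension of their result.

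In simply-laced type, Cautis and Kamnitzer [CK] proved the braid relations. Halacheva, Licata, Losev and Yacobi [HLLY] deduced commutation relations between $\Theta_{w_0}$ and the Chevalley functors. Abram, Lamberto-Egan, Lauda and Rose [ALLR] lifted Lusztig's symmetries to 2-functors, and McNamara [McN] obtained reflection functors by conjugating with Rickard complexes. Reflection functors in all symmetrizable types were constructed on quiver Hecke modules by other means in [KKOP] and [Mur].

The closest analogue of Centrality is the theorem of Elias and Hogancamp [EH] on the full twist in the Hecke category. We have not found Centrality for $\dot{\mathcal U}$ in the literature, even for $\mathfrak{sl}_2$.

### 1.1. Strategy of the proof of Theorem 1

We first commute $Z$ past the generating 1-morphisms. This rests on the next theorem, which to our knowledge is new outside simply-laced type.

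**Theorem 3.** *Let $\mathfrak g$ be any semisimple Lie algebra.*

(a) *There are autoequivalences $\mathcal T_i$ of $\mathrm{Com}^b$, inducing Lusztig's symmetries, with $\Theta_iM\simeq\mathcal T_i(M)\Theta_i$.*

(b) *If $w\alpha_i=\alpha_j$, then $\Theta_wE_i\simeq E_j\Theta_w$ and $\Theta_wF_i\simeq F_j\Theta_w$.*

(c) *The $\Theta_i$ satisfy the braid relations in $\mathrm{Com}^-$.*

We compute $\mathcal T_i(E_j)$ by testing on highest weight modules. We then show that root vectors, regarded as complexes of quiver Hecke modules, have cohomology in a single degree. This lets us read off vanishing statements from the Grothendieck group, with no case-by-case analysis in rank two.

Next we follow the plan of [EH]. Any choice of equivalences $XZ\simeq ZX$ defines an automorphism of $\dot{\mathcal U}$, and naturality says that this automorphism is the identity. By (1.1) it fixes the bubbles of small degree at large dominant weights. We show that this forces it to fix all dots, and that the remaining scalars form a coboundary.

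Section 2 contains general facts and Section 3 the definitions. Sections 4 and 5 prove Theorem 3. Sections 6 and 7 prove Theorems 1 and 2. The Appendix contains two lemmas on quiver Hecke algebras.

## 2. General facts

### 2.1. Definitions and conventions

We take $\dot{\mathcal U}$ to be the Karoubi envelope of the 2-category of [KL3], with $d_i\in\{1,2,3\}$. A diagram of degree $t$ from $X$ to $Y$ is a morphism $X\langle t\rangle\to Y$. The shift $\langle1\rangle$ decategorifies to $q$, and $[1]$ moves a complex to the left. We put
$$\mathrm{HOM}^n(X,Y)=\bigoplus_t\mathrm{Hom}_{\mathrm{Com}}(X\langle t\rangle,Y[n]),\qquad \mathrm{HOM}=\bigoplus_n\mathrm{HOM}^n .$$
The notation $X\doteq Y$ means homotopy equivalence up to a shift $\langle t\rangle$, which may depend on the source weight.

The symmetry $\sigma$ reflects diagrams in a vertical line, and $\omega$ exchanges $E_i$ and $F_i$. Both negate weights. The symmetry $\psi$ reverses 2-morphisms and negates both shifts.

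A *positive word* is a composite $E_{\mathbf j}=E_{j_1}\cdots E_{j_k}$. Let $\mathcal R$ be the Karoubi envelope of the quiver Hecke category, generated by the $E_j$, dots $x$ and crossings $\tau$. A complex $Q$ over $\mathcal R$ gives a complex $Q1_\mu$ for each $\mu$. We use the following known results.

**(U1)** ([KL3], [Web2, Theorem A].) The ring $\Lambda_\mu=\mathrm{END}(1_\mu)$ is polynomial on dotted bubbles $h_{i,s}$ of degree $2d_is$, $s\ge1$, and
$$\mathrm{HOM}(E_{\mathbf i}1_\mu,E_{\mathbf j}1_\mu)=\mathrm{HOM}_{\mathcal R}(E_{\mathbf i},E_{\mathbf j})\otimes\Lambda_\mu .$$
The first factor has the usual basis of dotted permutation diagrams. By the bubble slides, the bubbles may instead be placed in any fixed region along the bottom boundary. All HOM spaces between 1-morphisms are bounded below and finite-dimensional in each degree. The split Grothendieck group is the integral idempotented quantum group.

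**(U2)** ([Bru].) The 2-morphisms are generated by $x$, $\tau$, the cups $1\to F_iE_i$, the caps $E_iF_i\to1$, and the entries of the inverses of certain matrices built from these.

**(U3)** ([KL3], [KLMS].) The sideways crossing $E_jF_i\to F_iE_j$ is invertible for $j\ne i$. For $j=i$ it is invertible modulo maps factoring through sums of shifts of $1_\mu$. If $a-b+\mu_i\ge0$, then
$$E_i^{(a)}F_i^{(b)}1_\mu\cong\bigoplus_t\begin{bmatrix}a-b+\mu_i\\t\end{bmatrix}_iF_i^{(b-t)}E_i^{(a-t)}1_\mu .$$

In particular, let $v\neq0$ be an object of weight $\mu$ in a 2-representation, with $E_iv=0$. Then $n=\mu_i\ge0$, and
$$F_i^{(n+1)}v=0,\qquad E_i^{(b)}F_i^{(n)}v\cong F_i^{(n-b)}v,\tag{2.1}$$
where negative divided powers are zero.

By (U1), the Hom categories of $\dot{\mathcal U}$ and their quotients are Krull–Schmidt. So a 1-morphism is determined by its class. Moreover, a complex bounded on one side is the direct sum of a contractible complex and a unique *minimal* one, whose differential lies in the radical.

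### 2.2. Integrable quotients

The next lemma is a form of the inverse limit theorem proved for $\mathfrak{sl}_2$ in [BL]. Its proof uses the generalized cyclotomic quotients of [Web1].

**Lemma 2.1.**

(a) *For 1-morphisms $X,Y$, the map $\mathrm{Hom}(X,Y)\to\mathrm{Hom}(X_\pi,Y_\pi)$ is bijective for large $\pi$.*

(b) *For arbitrary complexes, $\mathrm{Hom}_{\mathrm{Com}}(X,Y)=\varprojlim_\pi\mathrm{Hom}_{\mathrm{Com}}(X_\pi,Y_\pi)$.*

(c) *If $X_\pi\simeq Y_\pi$ and $\dim\mathrm{End}_{\mathrm{Com}}(X_\pi)\le1$ for all $\pi$, then $X\simeq Y$.*

*Proof.* (a) Let $\mu$ be the source of $X$ and $Y$. Let $J_N$ be the ideal of $\dot{\mathcal U}1_\mu$, closed under composition on the left, generated by $N$ dots on each $E_j1_\mu$ and $F_j1_\mu$.

Consider a composite $X\to AE_j\to AE_j\to Y$ whose middle map is $N$ dots. Bending the $E_j$ strand writes it as the partial closure of an element of $\mathrm{HOM}(XF_j,YF_j)$, with $N$ dots on the closing strand. The same holds with $E_j$ and $F_j$ exchanged. These HOM spaces are bounded below, so $J_N\cap\mathrm{Hom}(X,Y)=0$ for large $N$.

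Modulo $J_N$, the nilHecke relations give $E_j^{N+1}1_\mu=F_j^{N+1}1_\mu=0$. Hence $[1_\mu]$ generates a finite-dimensional module over $\mathbb Q(q)$ [Lus, §23.3]. So all 1-morphisms of the quotient with target outside some finite set vanish. If $\pi$ contains this set, the kernel of the map in (a) lies in $J_N$.

(b) The Hom complex is a product of finite-dimensional spaces, and is the linear dual of the direct sum of their duals. By (a), this predual is the directed union of the preduals for the $\dot{\mathcal U}_\pi$. Homology commutes with directed unions, and we dualize.

(c) If all $X_\pi$ are contractible, use (b). Otherwise, for large $\pi$ the space $\mathrm{Hom}(X_\pi,Y_\pi)$ is a line spanned by an equivalence. So there is a compatible system of equivalences and their inverses, and (b) lifts it. ∎

Call a family of bounded above complexes $Y1_\mu:\mu\to w\mu$ *locally invertible* if it is bounded and invertible up to homotopy in every $\dot{\mathcal U}_\pi$. For such a family, (b) shows that
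$$X\mapsto YX\ \text{ and }\ X\mapsto XY\ \text{ are fully faithful functors }\mathrm{Com}^b\to\mathrm{Com}^-.\tag{2.2}$$
Part (c) applies to $Y1_\mu$, $YE_j1_\mu$ and $YF_j1_\mu$, because $1_\mu$, $E_j1_\mu$ and $F_j1_\mu$ have only scalar endomorphisms of degree zero.

**Lemma 2.2.** *The kernel of $\Lambda_\lambda\to\mathrm{END}_{\mathcal L(\lambda)}(1_\lambda)$ lies in degrees at least $\min_j2d_j(\lambda_j+1)$. Moreover, $K_0(\mathcal L(\lambda))\otimes\mathbb Q(q)=V(\lambda)$.*

*Proof.* A composite $1_\lambda\to AE_j1_\lambda\to1_\lambda$ is the closure of an element of $\mathrm{END}(F_j1_{\lambda+\alpha_j})$. That ring is nonnegatively graded, and the cup and cap each have degree $d_j(\lambda_j+1)$. This proves the first claim, and shows that $1_\lambda\ne0$ in $\mathcal L(\lambda)$. The second follows from (2.1). ∎

### 2.3. Testing on highest weight modules

A *module of weight $\nu$* is a graded linear contravariant functor from $\dot{\mathcal U}_\pi(\nu',\nu)$ to vector spaces, for some $\nu'$. The 2-category acts on modules by the exact functors $(XM)(Y)=M(X^LY)$, where $X^L$ is the left adjoint. The following lemma is a variant of the reduction to highest weight objects in [CR].

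**Lemma 2.3.** *Let $J$ be a set of vertices, and let $G=(G1_\mu)$ be a family of bounded complexes over $\dot{\mathcal U}_\pi$ with $GF_j\doteq F_jG$ for $j\in J$. Suppose that $Gv$ has cohomology only in degree $0$ whenever $E_jv=0$ for all $j\in J$. Then each $G1_\mu$ is homotopy equivalent to a 1-morphism placed in degree $0$.*

*Proof.* Let $\mathcal M_k$ be the Serre subcategory of modules killed by all positive words of length $k+1$ with letters in $J$. Then $\mathcal M_{-1}=0$, and every module lies in some $\mathcal M_k$. We show by induction on $k$ that $GM$ has cohomology only in degree $0$ for $M\in\mathcal M_k$.

Put $M'=\bigoplus F_{j_k}\cdots F_{j_1}E_{\mathbf j}M$, summed over the words $\mathbf j$ of length $k$ in $J$. Each $E_{\mathbf j}M$ is killed by the $E_j$, $j\in J$. Hence $M'\in\mathcal M_k$ by (U3), and $GM'$ has cohomology only in degree $0$. With suitable grading shifts, the counits give a map $M'\to M$ with cokernel in $\mathcal M_{k-1}$. The units give a map $M\to M'$ with kernel in $\mathcal M_{k-1}$.

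Let $n$ be maximal such that $H^n(GM)\ne0$ for some $M\in\mathcal M_k$. There is an exact sequence $0\to M_1\to M'\to M\to M_2\to0$ with $M_1\in\mathcal M_k$ and $M_2\in\mathcal M_{k-1}$. If $n>0$, then $H^{n+1}(GM_1)$, $H^n(GM')$ and $H^n(GM_2)$ vanish, so $H^n(GM)=0$, a contradiction. The map $M\to M'$ excludes negative degrees in the same way.

Evaluating $GM$ on an identity 1-morphism, we find that $M(G^L)$ has cohomology only in degree $0$. Take $M$ simple and $G^L$ minimal, so that $M(G^L)$ has zero differential. It follows that $G^L$, and hence $G$, is concentrated in degree $0$. ∎

**Lemma 2.4.** *Let $Y,Y':\mu\to w\mu$ be families of bounded above complexes, with $Y$ locally invertible and $Y'$ bounded in every $\dot{\mathcal U}_\pi$. Suppose that:*

- *there are bounded complexes $X_j$ with $YF_j\simeq X_jY$ and $Y'F_j\simeq X_jY'$ for all $j$;*
- *$Y1_\lambda\simeq Y'1_\lambda$ in every $\mathcal L(\lambda)$.*

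*Then $Y\simeq Y'$.*

*Proof.* In $\dot{\mathcal U}_\pi$, the family $G=Y^{-1}Y'$ commutes with every $F_j$. A nonzero module $v$ killed by all $E_j$ has dominant weight $\lambda$, and $X\mapsto Xv$ factors through $\mathcal L(\lambda)$. So $Gv\simeq v$, and Lemma 2.3 shows that $G1_\mu$ is a 1-morphism.

The class of $G$ acts on the integrable module $K_0(\dot{\mathcal U}_\pi)\otimes\mathbb Q(q)$. It commutes with the $F_j$, and it fixes highest weight vectors by Lemma 2.2. Hence $[G1_\mu]=[1_\mu]$ and $G1_\mu\simeq1_\mu$. Now apply Lemma 2.1(c). ∎

## 3. Definitions of $\Theta_i$ and $S_{ij}$

### 3.1. Rickard complexes

Fix $i$, and write $E=E_i$, $F=F_i$. We need two models of a divided power. Let $\underline E^p\subset E^p$ be the image of the longest crossing, which is also the common kernel of the simple crossings. Let $\overline E^p$ be the quotient of $E^p$ by the images of the simple crossings. Both are direct summands isomorphic to shifts of $E^{(p)}$. We use the same notation for $F$.

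With $m=\mu_i$, the differential of $\Theta_i1_\mu$ is the composite
$$\underline E^p\underline F^{m+p}\subset\underline E^{p-1}EF\,\underline F^{m+p-1}\longrightarrow\underline E^{p-1}\underline F^{m+p-1},$$
where the second map is the cap.

We use the following facts about $\mathfrak{sl}_2$. By (U3), $E^{(p)}F^{(m+p)}1_\mu\cong F^{(m+p)}E^{(p)}1_\mu$. In the $\mathfrak{sl}_2$ 2-category each differential spans the space of maps of its degree [KLMS]. So the complex is determined by its terms and the nonvanishing of its differentials. Comparing terms gives
$$\sigma(\Theta_i)\cong\Theta_i,\qquad\omega(\Theta_i1_{-\mu})\cong\Theta_i1_\mu\langle d_im\rangle[m],\qquad\psi(\Theta_i1_\mu)\cong(\Theta_i1_{s_i\mu})^\vee\langle d_im\rangle[m].\tag{3.1}$$

By [CR], [Rou] and [Ver2, Theorem 1.3], the family $\Theta_i$ is locally invertible, with inverse its dual, and
$$\Theta_iF\doteq E\Theta_i[1],\qquad\Theta_iE\doteq F\Theta_i[-1].\tag{3.2}$$
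Our complex is the dual of the image of Vera's under $\omega$. The two formulas in (3.2) are equivalent by duality and Lemma 2.1(c).

The Euler characteristic of $\Theta_i$ acts on integrable modules as Lusztig's operator $T_i=T'_{i,1}$. We recall its properties from [Lus, Chapters 37–41] and [Jan, 8.20]. The $T_i$ satisfy the braid relations. Let $K_i$ act on weight $\mu$ by $q^{(\alpha_i,\mu)}$, and put $a=-\alpha_i^\vee(\alpha_j)$ for $j\ne i$. Then
$$T_i(E_i)=-K_iF_i,\qquad T_i(F_i)=-E_iK_i^{-1},\qquad T_i(E_j)=\sum_{p+b=a}(-q^{d_i})^pE_i^{(p)}E_jE_i^{(b)}.\tag{3.3}$$
If $w\alpha_i>0$, then $T_w(E_i)$ lies in the positive part $\mathbf U^+$. If $w\alpha_i=\alpha_j$, then $T_w(E_i)=E_j$ and $T_w(F_i)=F_j$.

**Lemma 3.1.** *In $\mathcal L(\lambda)$, the complex $\Theta_{w_0}1_\lambda$ is independent of the reduced word, and (1.1) holds.*

*Proof.* Let $v$ be an object of extremal weight $\nu$. By Lemma 2.2, $E_iv=0$ if $n=\nu_i\ge0$, and then $\Theta_iv=F_i^{(n)}v$. Likewise $\Theta_iv=E_i^{(n)}v\langle d_in\rangle[n]$ if $n=-\nu_i\ge0$.

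The first case applies to all factors of the first $\Theta_{w_0}$, and the second to all factors of the other. In the latter, the numbers $n$ sum to $2\rho^\vee(\lambda)$ and the numbers $d_in$ sum to $(\lambda,2\rho)$. So each result is a single object in a fixed degree. It is determined by its class, which is independent of the word. Finally, use the reversed word for the second factor and cancel the divided powers by (2.1). ∎

### 3.2. Truncated Serre complexes

For $j\ne i$, let $S_{ij}$ be the complex over $\mathcal R$ with the term $\underline E^pE_j\overline E^b$ in degree $-p$, where $p+b=a$. Its differential is
$$\underline E^pE_j\overline E^b\subset\underline E^{p-1}EE_j\overline E^b\xrightarrow{\ \tau\ }\underline E^{p-1}E_jE\overline E^b\to\underline E^{p-1}E_j\overline E^{b+1}.$$
It squares to zero, since a crossing of two $i$-strands slides past the $j$-strand and vanishes in the quotient. On divided powers it has degree $d_i(a-(p-1)-b)=d_i$. We therefore normalize the terms as $E^{(p)}E_jE^{(b)}\langle pd_i\rangle$, so that $[S_{ij}]=T_i(E_j)$. Complexes of this kind appear in [KL2] and [Ver1].

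Let $\mathcal B\subset\mathrm{Com}^b$ be the thick subcategory generated by the shifts of positive words. Let $M$ be an object of $\mathcal B$ or a bounded complex over $\mathcal R$. We call $M$

- *left reduced* if $\mathrm{HOM}(EN,M)=0$ for all positive words $N$;
- *right reduced* if $\mathrm{HOM}(NE,M)=0$ for all positive words $N$;
- *pure* if $\mathrm{HOM}^n(N,M)=0$ for all $n\neq0$ and all positive words $N$.

The first two notions depend on $i$. A pure object is equivalent to a complex in degrees $\le0$, since the top term of a minimal complex contributes to cohomology.

## 4. Conjugation by a Rickard complex

We keep $i$ fixed and write $\Theta=\Theta_i$.

### 4.1. The generators

**Proposition 4.1.** *For $j\ne i$ we have $\Theta E_j\simeq S_{ij}\Theta$.*

*Proof.* By Lemma 2.1(c) we may work in $\dot{\mathcal U}_\pi$. Put $G=\Theta^{-1}S_{ij}\Theta$. Lemma A.2 gives $ES_{ij}\doteq S_{ij}E$, so $GF\doteq FG$ by (3.2).

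Let $v\ne0$ be a module of weight $\nu$ with $Ev=0$, and put $n=\nu_i$. Then $\Theta v\doteq\underline F^nv$. We claim that
$$S_{ij}\underline F^nv\doteq\Theta E_jv.\tag{4.1}$$

For $b\le n$, the $b$ nested caps define a map $\overline E^b\underline F^n\to\underline F^{n-b}$. Its mate is the inclusion $\underline F^n\subset\underline F^b\underline F^{n-b}$, which spans the lowest degree part of its HOM space. The cap map has degree zero on divided powers. It is therefore a nonzero multiple of the projection onto the summand $t=b$ in (U3), and is an isomorphism on $v$.

Moving $E_j$ to the right by sideways crossings, we get isomorphisms
$$\varphi_p:\ \underline E^pE_j\overline E^b\underline F^nv\to\underline E^pE_j\underline F^{n-b}v\to\underline E^p\underline F^{n-b}E_jv,\qquad p+b=a.$$
The target is the term of degree $-p$ in $\Theta E_jv$, since $E_jv$ has $i$-weight $n-a$. By (2.1), all remaining terms on both sides of (4.1) vanish.

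The sideways crossing is the mate of $\tau$. So the two composites
$$EE_jF\to EFE_j\to E_j\qquad\text{and}\qquad EE_jF\to E_jEF\to E_j$$
are equal. This says exactly that the $\varphi_p$ commute with the differentials, and proves (4.1).

Hence $Gv\doteq E_jv$. By Lemma 2.3 with $J=\{i\}$, the complex $G$ is a 1-morphism. Its class is $[E_j]$ by (3.3), so $G\simeq E_j$. ∎

### 4.2. Proof of Theorem 3(a)

Consider the $M\in\mathrm{Com}^b$ for which $\Theta M\simeq M'\Theta$ with $M'\in\mathrm{Com}^b$. By (2.2), they form a thick subcategory closed under composition. It contains $E$ and $F$ by (3.2), and $E_j$ by Proposition 4.1. It contains $F_j$ as well: take duals in $\dot{\mathcal U}_\pi$ and apply Lemma 2.1(c). So it is all of $\mathrm{Com}^b$.

By (2.2), $M\mapsto M'$ is an exact, fully faithful functor $\mathcal T=\mathcal T_i$ that respects composition. Applying $\sigma$ to $\Theta M\simeq\mathcal T(M)\Theta$ and using (3.1) shows that $\mathcal T$ is essentially surjective, with
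$$\mathcal T^{-1}(M)\simeq\sigma\mathcal T\sigma(M).\tag{4.2}$$
The classes $[\mathcal T(M)]$ and $T_i[M]$ agree in every $K_0(\dot{\mathcal U}_\pi)$. By Lemma 2.1(a), they are equal. ∎

### 4.3. Reflection of reduced complexes

We define right reduced complexes $P_{\mathbf j}$ over $\mathcal R$ recursively, suppressing grading shifts:
$$P_\emptyset=1,\qquad P_{j\mathbf j}=E_jP_{\mathbf j}\ \ (j\ne i),\qquad P_{i\mathbf j}=\mathrm{Cone}(P_{\mathbf j}E\to EP_{\mathbf j}).$$
The last map, and the fact that these complexes are right reduced, come from the mirror image of Lemma A.1. The cone is the categorified adjoint action of [Ver1].

Let $\mathcal A$ be the thick subcategory generated by positive words ending in $E$. By induction there are maps $E_{\mathbf j}\to P_{\mathbf j}$ with cone in $\mathcal A$, and $[E_{\mathbf j}]-[P_{\mathbf j}]\in\mathbf U^+E$.

**Lemma 4.2.** *For each $\mathbf j$ there is a left reduced bounded complex $Q_{\mathbf j}$ over $\mathcal R$, in degrees $\le0$, such that $\mathcal T(P_{\mathbf j}1_\mu)\doteq Q_{\mathbf j}1_{s_i\mu}$ for all $\mu$.*

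*Proof.* We use induction on the length of $\mathbf j$, starting with $Q_\emptyset=1$. For $j\ne i$, take $Q_{j\mathbf j}=S_{ij}Q_{\mathbf j}$. This works by Proposition 4.1 and Lemmas A.1(a) and A.2.

For the letter $i$, put $Q=Q_{\mathbf j}$ and $Y=\mathcal T(P_{i\mathbf j}1_\mu)$. By (3.2), there is a distinguished triangle
$$Y\to QF\xrightarrow{\ \theta\ }FQ\to Y[1].$$
Since $P_{i\mathbf j}$ is right reduced, $\mathrm{HOM}(P_{\mathbf j}E,P_{i\mathbf j})=0$. Hence $\mathrm{HOM}(QF,Y)=0$, and every map $QF\to FQ$ factors through $\theta$. This applies to the map $\gamma$ of Lemma A.1(b).

Now pass to the quotient by all 2-morphisms that factor through sums of positive words. There $\gamma$ is invertible. So $\theta$ becomes a split epimorphism between objects that are isomorphic up to shift. By Krull–Schmidt it is an isomorphism, and $Y$ becomes contractible. A minimal complex stays minimal in this quotient, so the terms of the minimal complex of $Y$ vanish there. Thus $Y\in\mathcal B$.

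For a positive word $N$ we have $\mathrm{HOM}(N,FQ)\doteq\mathrm{HOM}(EN,Q)=0$. The triangle therefore gives a quasi-isomorphism of Hom complexes
$$\mathrm{HOM}^\bullet(N,Y)\to\mathrm{HOM}^\bullet(NE,Q)=Q^\flat(N)\otimes\Lambda,\qquad Q^\flat(N):=\mathrm{HOM}^\bullet_{\mathcal R}(NE,Q).$$
Here $\Lambda$ consists of the bubbles to the right of $N$.

As $N$ varies, both sides are bounded complexes of projective modules over the quiver Hecke algebra tensored with $\Lambda$. So they are homotopy equivalent. Setting the bubbles to zero shows that $Q^\flat$ is equivalent to a bounded complex of finitely generated projectives. Let $Q_{i\mathbf j}$ be its minimal complex. It is independent of $\mu$, and $Y\doteq Q_{i\mathbf j}1_{s_i\mu}$. It lies in degrees $\le0$ and is left reduced, because $Q^\flat$ inherits both properties from $Q$. ∎

**Proposition 4.3.** *Let $M\in\mathcal B$ be pure, with source $\mu$, and suppose that $T_i[M]\in\mathbf U^+1_{s_i\mu}$. Then $\mathcal T(M)$ lies in $\mathcal B$ and is pure.*

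*Proof.* We first show that $M$ is right reduced. The elements $[P_{\mathbf j}]E^l$ span $\mathbf U^+$, by induction on height. Write $[M]=\sum_lc_lE^l1_\mu$, with each $c_l$ in the span of the $[P_{\mathbf j}]$. By Lemma 4.2 and (3.3),
$$T_i(c_lE^l1_\mu)\in\mathbf U^+F^l1_{s_i\mu}.$$
The triangular decomposition forces $c_l=0$ for $l>0$. Hence the graded Euler characteristic of $\mathrm{HOM}(NE,M)$ is zero for every positive word $N$. Since $M$ is pure, $\mathrm{HOM}(NE,M)=0$.

Next, $M$ is a summand of a bounded complex $M'$ of sums of positive words in degrees $\le0$. Replacing each word $E_{\mathbf j}$ by $P_{\mathbf j}$, one term at a time, gives a map $M'\to M''$ with cone in $\mathcal A$. Here $M''$ is an iterated extension of objects $P_{\mathbf j}\langle t\rangle[n]$ with $n\ge0$. Since $\mathrm{HOM}(\mathcal A,M)=0$, the projection $M'\to M$ factors through $M''$. So $M$ is a summand of $M''$.

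By Lemma 4.2, $\mathcal T(M)$ is then a left reduced object of $\mathcal B$, and $\mathrm{HOM}^n(N,\mathcal T(M))=0$ for $n>0$.

It remains to treat $n<0$. For a positive word $N$, write $\sigma(N)=E_{\mathbf j}$. The cone of $N\to\sigma(P_{\mathbf j})$ is built from words beginning with $E$. Using (4.2), we obtain, up to a grading shift,
$$\mathrm{HOM}^n(N,\mathcal TM)=\mathrm{HOM}^n(\sigma P_{\mathbf j},\mathcal TM)=\mathrm{HOM}^n(\sigma Q_{\mathbf j},M).$$
This vanishes for $n<0$, because $\sigma Q_{\mathbf j}$ lies in degrees $\le0$ and $M$ is pure. ∎

## 5. Proof of Theorem 3(b) and (c)

Fix a reduced word for $w$, with $w\alpha_i=\alpha_j$. Every suffix $w'$ satisfies $w'\alpha_i>0$, so $T_{w'}(E_i)\in\mathbf U^+$. Repeated use of Proposition 4.3 shows that $Y=\mathcal T_w(E_i1_\mu)$ is a pure object of $\mathcal B$.

This object has weight $\alpha_j$, so it is a complex of graded free modules over the polynomial ring $\mathrm{END}(E_j1_{w\mu})$. Suppose its minimal complex has extreme terms $\ell>0$ degrees apart. A matrix unit from the first term to the last is a chain map. It is not null-homotopic, since the differential has entries in the maximal ideal. This contradicts
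$$\mathrm{HOM}^\ell(Y,Y)=\mathrm{HOM}^\ell(E_i,E_i)=0.$$
So $Y$ lies in one degree, which is $0$ by purity. Its class is $[E_j]$, whence $Y\simeq E_j$. Duality and Lemma 2.1(c) give the statement for $F_i$. This proves (b).

Now take any reduced word for $w_0$, and write $w_0\alpha_i=-\alpha_{i^*}$. Split the word as $u\,s_k\,u'$ at the letter where the image of $\alpha_i$ becomes negative. Then $u'\alpha_i=\alpha_k$ and $u\alpha_k=\alpha_{i^*}$. By (b) and (3.2),
$$\mathcal T_{w_0}(E_i)\doteq F_{i^*}[-1],\qquad\mathcal T_{w_0}(F_i)\doteq E_{i^*}[1].\tag{5.1}$$
The grading shifts are determined by the classes, so they do not depend on the word.

Lemmas 2.4 and 3.1 now show that $\Theta_{w_0}$ is independent of the reduced word. For $\mathfrak g$ of rank two, this is the braid relation. In general, apply the 2-functor from the rank two 2-category that includes diagrams with two given colors. This proves (c). ∎

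The same factorization and (3.3) give $T_{w_0}^2(E_i)=K_i^{-1}E_iK_i^{-1}$. On weight $\mu$, this equals $q^{(\mu,\mu)-(\mu+\alpha_i,\mu+\alpha_i)}E_i$. The analogous formula holds for $F_i$. Together with (5.1), this yields
$$E_iZ\simeq ZE_i,\qquad F_iZ\simeq ZF_i.\tag{5.2}$$

## 6. Proof of Theorem 1

### 6.1. Invertibility, Symmetry and Uniqueness

Invertibility holds because each $\Theta_i$ is locally invertible. Uniqueness follows from Lemma 2.4, (5.2) and (1.1). Independence of the word is Theorem 3(c).

For the symmetries, apply (3.1) to each factor. The homological shifts along the two copies of $w_0$ add up to $2\rho^\vee(\mu)+2\rho^\vee(w_0\mu)=0$. The grading shifts add up to $(\mu+w_0\mu,2\rho)=0$. Reversing the word does not change $\Theta_{w_0}$, so $\sigma(Z)\simeq\omega(Z)\simeq Z$ and $\psi(Z)\simeq Z^\vee$.

### 6.2. The automorphism $\Phi$

Choose equivalences $\kappa$ in (5.2) for every $E_i1_\mu$ and $F_i1_\mu$. Extend them multiplicatively to words, with $\kappa_{1_\mu}=\mathrm{id}$. By (2.2), for each 2-morphism $f:X\to Y$ between words there is a unique $\Phi(f):X\to Y$ with
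$$(Z\Phi(f))\circ\kappa_X=\kappa_Y\circ(fZ).$$
The map $\Phi$ is linear, bijective and degree preserving. It respects vertical composition by its definition, and horizontal composition by the interchange law.

By (U1) and adjunction, each crossing, cup and cap spans the lowest degree part of its HOM space. So $\Phi$ multiplies each of them by a nonzero scalar.

**Lemma 6.1.** *The automorphism $\Phi$ fixes the dot on every $E_i1_\mu$.*

*Proof.* Let $y_\mu$ be the image of this dot. We first reduce to one weight in each coset of the root lattice. On $E_iE_j1_\mu$ we have the relation
$$\tau\circ(xE_j)-(E_jx)\circ\tau=\delta_{ij}\,\mathrm{id}.$$
Apply $\Phi$, slide all bubbles to the right, and compare the coefficients of $\tau$ using (U1). We find that the polynomials $y_{\mu+\alpha_j}E_j$ and $E_jy_\mu$ correspond under exchange of the two dot variables. Adding a strand is injective on these endomorphism rings. Hence $y_\mu=x$ if and only if $y_{\mu+\alpha_j}=x$.

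Choose a dominant $\lambda$ in the given coset with all $\lambda_j\ge12$. For $f\in\Lambda_\lambda$, the maps $fZ$ and $Z\Phi(f)$ are homotopic. Placing a bubble on the left, or on the right, defines a natural endomorphism of the identity functor of $\mathcal L(\lambda)_\lambda$. So by (1.1), $\Phi(f)=f$ in $\mathcal L(\lambda)$. By Lemma 2.2, $\Phi$ fixes $\Lambda_\lambda$ in degrees $\le8d_i$.

Put $n=\lambda_i$ and $h_s=h_{i,s}$, with $h_0=1$. Closing the strand gives a $\Lambda_\lambda$-linear map
$$\mathrm{cl}:\mathrm{END}(E_i1_{\lambda-\alpha_i})=\Lambda_\lambda[x]\to\Lambda_\lambda .$$
It satisfies $\mathrm{cl}(x^{n-1+s})=h_s$ for $s\ge0$, and kills the lower powers of $x$. Also $\Phi\circ\mathrm{cl}=c\,\mathrm{cl}\circ\Phi$ for a scalar $c$.

Write $y_{\lambda-\alpha_i}=ax+b$, with $a\in\Bbbk$ and $b\in\Lambda_\lambda$ of degree $2d_i$. For $0\le s\le4$ we obtain
$$h_s=c\sum_{l=0}^s\binom{n-1+s}{l}a^{n-1+s-l}\,b^l\,h_{s-l}.$$
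The case $s=0$ gives $ca^{n-1}=1$. For degree reasons, $b$ does not involve $h_2,h_3,h_4$. Take $s=3$ and $s=4$. The coefficients of $h_s$ give $a^3=a^4=1$, so $a=1$. The coefficients of $h_{s-1}$ give $(n+2)b=(n+3)b=0$, so $b=0$. ∎

**Lemma 6.2.** *After rescaling the chosen equivalences, $\Phi$ is the identity. The resulting family $\kappa$ is unique up to conjugation by scalars on the $Z1_\mu$.*

*Proof.* Let $c_{ij,\mu}$ be the scalar by which $\Phi$ multiplies the crossing on $E_iE_j1_\mu$. The dot slide relation and Lemma 6.1 give $c_{ii,\mu}=1$. For $i\ne j$, the double crossing is a nonzero polynomial in dots, so $c_{ij,\mu}c_{ji,\mu}=1$.

Regard a coset of the root lattice as the vertex set of the cubical decomposition of Euclidean space with edges $\mu\to\mu+\alpha_i$. Then $c$ is a $\Bbbk^\times$-valued function on oriented squares. For three distinct colors, the two sides of the triple crossing relation are equal and nonzero. So $c$ is a 2-cocycle. The space is contractible, and hence $c$ is a coboundary.

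Rescaling the maps $\kappa_{E_i1_\mu}$ by a 1-cochain changes $c$ by the corresponding coboundary, and does not affect $\Phi(x)$. We can therefore arrange that $\Phi$ fixes all upward crossings.

Each $F_i1_{\mu+\alpha_i}$ occurs in exactly one cup $1_\mu\to F_iE_i1_\mu$. Rescale its $\kappa$ so that $\Phi$ fixes this cup. The zigzag relation shows that $\Phi$ also fixes the corresponding cap. By (U2), $\Phi$ is the identity.

By (2.2), two natural multiplicative families differ on each $E_i1_\mu$ by a scalar. Naturality for crossings makes these scalars a 1-cocycle, and so the coboundary of a function on weights. Naturality for cups determines the values on the $F_i1_\mu$. ∎

By naturality, $\kappa$ extends to shifts, sums and summands, that is, to all 1-morphisms of $\dot{\mathcal U}$.

### 6.3. Extension to complexes

The following argument is a version of the lifting lemma of [EH] for bounded above complexes. We use the Koszul sign rule throughout.

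For $X,Y\in\mathrm{Com}^-$, the complex $\mathrm{Hom}^\bullet(XZ,ZY)$ is the product total complex of the complexes
$$C^{p,p'}=\mathrm{Hom}^\bullet(X^pZ,ZY^{p'}).$$
By (2.2), $C^{p,p'}$ has cohomology only in degree $0$. The map $f\mapsto\kappa\circ(fZ)$ identifies this cohomology with $\mathrm{Hom}(X^p,Y^{p'})$.

Let $H(X,Y)$ be the subcomplex obtained by replacing each $C^{p,p'}$ with its canonical truncation in degrees $\le0$. Taking classes in $H^0(C^{p,p'})$ defines a surjection
$$H(X,Y)\to\mathrm{Hom}^\bullet(X,Y).\tag{6.1}$$
It is a chain map by Lemma 6.2.

The kernel of (6.1) is acyclic. Indeed, a cocycle of degree $n$ in the kernel has components only where $p'-p\ge n$. The components with the least value of $p'-p$ are cocycles in acyclic complexes, so they can be removed by subtracting a coboundary. Repeating this step converges in the product.

Define $\kappa_X$ to be a cocycle of $H(X,X)$ that lifts $\mathrm{id}_X$. It is unique up to homotopy. For a chain map $f:X\to Y$, both $\kappa_Y\circ(fZ)$ and $(Zf)\circ\kappa_X$ lie in $H(X,Y)$ and lift $f$. So they are homotopic. Likewise, $(\kappa_XX')\circ(X\kappa_{X'})$ lies in $H(XX',XX')$ and lifts the identity, so it is homotopic to $\kappa_{XX'}$.

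The same construction gives a map $ZX\to XZ$. Its composites with $\kappa_X$ lift the identity in the analogous truncations of $\mathrm{End}^\bullet(XZ)$ and $\mathrm{End}^\bullet(ZX)$. Hence it is a homotopy inverse of $\kappa_X$.

Taking duals gives the statement for $r$ in $\mathrm{Com}^+$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Put $Z'=r_{BH}^{-1}$. The terms of $Z'1_n$ are sums of shifts of $F^{(k)}E^{(k)}1_n$, with finitely many for each $k$. The only term with $k=0$ is $1_n\langle n^2/2+n\rangle$, in total degree $-n$. The complex $r_{BH}$ is the dual of $Z'$. From [BH, Theorem 1] we use only the equivalences $EZ'\simeq Z'E$ and $FZ'\simeq Z'F$ over $\mathbb Z$.

**Full twist.** The family $Z'$ is bounded in every $\dot{\mathcal U}_\pi$ and satisfies (1.1). By Theorem 1 (Uniqueness), $Z'\simeq Z$ over every field. For the Rickard complex $\mathsf T$ normalized as in [BH], this reads
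$$Z'1_n\simeq\mathsf T^21_n\langle n^2/2+|n|\rangle[|n|].$$

**Naturality.** Over $\mathbb Z$, the Hom spaces between 1-morphisms are free of finite rank and commute with base change [KLMS]. For 1-morphisms $X,Y$, consider the cone of
$$\mathrm{Hom}(X,Y)\to\mathrm{Hom}^\bullet(XZ',YZ').$$
It has the form $\mathrm{Hom}_{\mathbb Z}(D,\mathbb Z)$, where $D$ is the complex of free abelian groups formed from the direct sums of the dual Hom spaces.

By (2.2), $\mathrm{Hom}_{\mathbb Z}(D,\Bbbk)$ is acyclic for every field $\Bbbk$. So $D\otimes\mathbb Q$ and all $D\otimes\mathbb F_p$ are acyclic. Hence $D$ is acyclic, and therefore contractible. The same argument applies to multiplication by $Z'$ on the left. Thus $Z'$ is fully faithful on 1-morphisms over $\mathbb Z$, on both sides and in all homological degrees.

The equivalences of [BH] now define $\Phi$ over $\mathbb Z$, as in Section 6.2. After tensoring with $\mathbb Q$, it fixes $x$ and $\tau$ by Lemma 6.1 and the dot slide relation. Since $\Phi$ is bijective over $\mathbb Z$, it multiplies each cup by $\pm1$. Change the signs of the equivalences for $F$ so that the cups $1\to FE$ are fixed. Then $\Phi\otimes\mathbb Q$ is the identity, and so is $\Phi$.

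Section 6.3 applies without change and gives the central structure on $Z'$. Duality gives one on $r_{BH}$. Any equivalence $Er_{BH}1_n\to r_{BH}E1_n$ is unique up to sign, because the endomorphism ring of either side is $\mathbb Z$. The same holds for $F$. So this structure agrees up to signs with the maps of [BH].

**Decomposability.** For $n\ge0$, the 1-morphisms $F^{(k)}E^{(k)}1_n$ are indecomposable and pairwise non-isomorphic up to shift [KLMS]. Each component of the differential of $r_{BH}1_n$ either changes $k$ or is an endomorphism of positive degree. So the complex is minimal, and has no nonzero contractible summand. Its endomorphism ring in the homotopy category is $\Bbbk$, by (2.2) and duality. Hence it is indecomposable.

By Theorem 1 (Symmetry), $\omega(r_{BH}1_{-n})\simeq r_{BH}1_n$. Uniqueness of minimal complexes gives the required direct sum decomposition. For $n=0$ both complexes are minimal, so they are isomorphic. ∎

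## Appendix

We identify $X\in\mathcal R$ with the projective module $\mathrm{HOM}_{\mathcal R}(-,X)$, and suppress grading shifts. The module $\partial X:N\mapsto\mathrm{HOM}_{\mathcal R}(EN,X)$ is projective, though not finitely generated in general. We have $\partial E=\Bbbk[x]\otimes1$ and $\partial E_j=0$ for $j\ne i$.

The Mackey filtration [KL1, Proposition 2.18], [KL2] gives a natural exact sequence
$$0\to(\partial X)Y\to\partial(XY)\to X(\partial Y)\to0.\tag{A.1}$$
The submodule is spanned by the diagrams whose lower left strand ends in $X$. Elements of the quotient lift by pulling this strand across $X$. A bounded complex $Q$ is left reduced exactly when $\partial Q$ is contractible.

**Lemma A.1.** *Let $Q,Q'$ be left reduced bounded complexes over $\mathcal R$.*

(a) *The complex $QQ'$ is left reduced.*

(b) *There is a chain map $c:EQ\to QE$ with left reduced cone. At every weight, its mate $\gamma:QF\to FQ$ is invertible modulo 2-morphisms factoring through sums of positive words.*

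*Proof.* Part (a) follows from (A.1).

For (b), apply (A.1) to $QE$. We get an exact sequence of complexes
$$0\to\mathrm{HOM}^\bullet(Q,(\partial Q)E)\to\mathrm{HOM}^\bullet(EQ,QE)\to\mathrm{HOM}^\bullet(Q,Q)\otimes\Bbbk[x]\to0.$$
The first term is acyclic, so $\mathrm{id}_Q\otimes1$ lifts to a chain map $c$. The composite
$$(\partial E)Q\to\partial(EQ)\xrightarrow{\ \partial c\ }\partial(QE)\to Q(\partial E)$$
is the identity of $Q\otimes\Bbbk[x]$. The outer maps are quasi-isomorphisms by (A.1). So the cone of $c$ is left reduced.

On each term $X$ of $Q$, the map $c$ is the crossing of $E$ over $X$, plus a sum of composites
$$EX\xrightarrow{\ Eg\ }ENE\xrightarrow{\ fE\ }XE$$
with $N$ a positive word. The mate of such a composite factors through $N$. The mate of the crossing is a product of sideways crossings, which by (U3) is invertible modulo maps factoring through sums of positive words. ∎

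**Lemma A.2.** *The complex $S_{ij}$ is left reduced, and $ES_{ij}\doteq S_{ij}E$.*

*Proof.* Let $X_p=\underline E^pE_j\overline E^b$, with $p+b=a$. By (A.1), $\partial X_p$ has the submodule $A_p=(\partial\underline E^p)E_j\overline E^b$ with quotient $B_p=\underline E^pE_j(\partial\overline E^b)$. Note that $A_0=0$ and $B_a=0$.

The nilHecke basis shows that the two composites
$$\partial\underline E^p\to\partial(\underline E^{p-1}E)\to\underline E^{p-1}(\partial E),\qquad(\partial E)\overline E^b\to\partial(E\overline E^b)\to\partial\overline E^{b+1}$$
are isomorphisms. For the first, factor the longest crossing on $p$ strands into the crossing of the first strand over the others, followed by the longest crossing on $p-1$ strands. For the second, both sides have the monomials in $b+1$ dots as a basis.

The composite $A_p\to\partial X_p\to\partial X_{p-1}\to B_{p-1}$ is the product of these two isomorphisms, so it is an isomorphism. Given a cycle in $\partial X_p$, subtract a boundary from $A_{p+1}$ so that it lies in $A_p$. It is then zero, because $A_p\to B_{p-1}$ is injective. Thus $\partial S_{ij}$ is acyclic.

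By Lemma A.1(b), there is a map $ES_{ij}\to S_{ij}E$ whose cone is left reduced of weight $\alpha_j+(a+1)\alpha_i$. The categorified Serre relation [KL2, Proposition 6] makes $E_jE^{(a+1)}$ a summand of a sum of words beginning with $E$. Every other positive word of this weight already begins with $E$. So the cone receives no nonzero maps from any positive word, and is contractible. ∎
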